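\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ZH}{\mathbb{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\Id}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[A short proof of bilinear decoupling and restriction]{A short proof of bilinear decoupling and restriction for the hyperbolic paraboloid in $\R^3$}
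\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of three theorems of Demeter and Wu on the hyperbolic paraboloid in $\R^3$: bilinear $\ell^2$-decoupling, bilinear refined decoupling, and the restriction estimate for $p>22/7$. All three are derived from one weighted inequality, which we prove using only a Whitney decomposition, orthogonality and the Cauchy--Schwarz inequality.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
The extension operator of a smooth compact hypersurface $S\subset\R^n$, with surface measure $d\si_S$, sends a function $f$ on $S$ to
\[
\widehat{fd\si_S}(x)=\int e^{2\pi ix\cdot\xi}f(\xi)\,d\si_S(\xi).
\]
The basic question about it goes back to Stein.

\begin{conjecture}
If the Gaussian curvature of $S$ is nowhere zero and $p>\frac{2n}{n-1}$, then
\begin{equation}\label{restriction}
\|\widehat{fd\si_S}\|_p\lesssim\|f\|_{L^p(d\si_S)}.
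\end{equation}
\end{conjecture}

For positively curved surfaces in $\R^3$, Wang and Wu \cite{WW} reached $p>22/7$ by combining an incidence estimate with the refined form \cite{GIOW} of the $\ell^2$-decoupling theorem \cite{BD}. A proof of the full range for these surfaces has since been announced in \cite{OAI}. Neither result covers the hyperbolic paraboloid
\[
\ZH=\{(\xi,\Phi(\xi)):\xi\in\R^2\},\qquad \Phi(\xi)=\xi_1\xi_2.
\]
This surface contains lines, and they rule out $\ell^2$-decoupling into squares; see \cite{BDh,GMO}.

Demeter and Wu \cite{DW} showed that both decoupling theorems survive on $\ZH$ in bilinear form, and deduced \eqref{restriction} for $p>22/7$. Guo, Liu and Xi \cite{GLX} adapted their multi-scale argument to general negatively curved surfaces, and Kim and Wang \cite{KW} applied their refined inequality to a problem of Mizohata--Takeuchi type.

The purpose of this paper is to give simpler proofs of the three main theorems of \cite{DW}. They are stated below as Theorems \ref{l2-thm}, \ref{refined-thm} and \ref{restriction-thm}. No result from \cite{DW} and no decoupling theorem is assumed.

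\subsection{Bilinear decoupling inequalities}
Throughout, $R\ge2$ and $\de=R^{-1/2}$. Points of $\R^3$ are written $x=(\bar x,x_3)$.

\begin{definition}
Let $0<\ka\le1$. Two subsets of $[-1/\ka,1/\ka]^2$ are {\bf $\ka$-transverse} if $|\xi_1-\xi_1'|\ge\ka$ and $|\xi_2-\xi_2'|\ge\ka$ for every $\xi$ in the first and every $\xi'$ in the second.
\end{definition}

The transverse squares of \cite{DW} are the $\ka$-transverse squares in $[-1,1]^2$ with $\ka\sim1$. All implicit constants may depend on $\ka$.

\subsubsection{$\ell^2$-decoupling}
Let $\cP_\de(\tau)$ be a partition of the square $\tau$ into $\de$-squares.

\begin{theorem}[Bilinear $\ell^2$-decoupling]\label{l2-thm}
Let $\tau_1,\tau_2\subset[-1,1]^2$ be $\ka$-transverse squares. Suppose $\widehat{F_j}$ is supported in $\{(\xi,\gamma):\xi\in\tau_j,\ |\gamma-\Phi(\xi)|\le1/R\}$. For $\theta\in\cP_\de(\tau_j)$, let $F_\theta$ be the Fourier restriction of $F_j$ to $\theta\times\R$. Then for every $\e>0$,
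\[
\int_{\R^3}|F_1F_2|^2\lesssim_\e R^\e\prod_{j=1}^2\Big(\sum_{\theta\in\cP_\de(\tau_j)}\|F_\theta\|_4^2\Big).
\]
\end{theorem}

\subsubsection{Refined decoupling}
From now on, caps are labeled by their centers. To $\theta\in\R^2$ we attach a frequency box and a norm on $\R^3$:
\begin{align*}
\bar\theta&=\{(\xi,\gamma):|\xi-\theta|\le10\de,\ |\gamma-\Phi(\xi)|\le10\de^2\},\\
\|y\|_\theta&=\max\{\de|\bar y+y_3\nabla\Phi(\theta)|,\ \de^2|y_3|\}.
\end{align*}
Any other constant could replace $10$. Given a small $\e_0>0$, the {\bf tube} with direction $\theta$ and center $x_T$ is
\[
T=\{x:\|x-x_T\|_\theta\le R^{\e_0}\},
\]
and $\frac12T$ is the concentric tube of half the size. A {\bf wave packet} on $T$ is a function $F_T$ with Fourier support in $\bar\theta$ such that
\begin{equation}\label{concentration}
\|F_T\|_{L^4(\R^3\setminus\frac12T)}\le R^{-1}\|F_T\|_4.
\end{equation}
We call $\sum_{T\in\T}F_T$ a {\bf sum of wave packets over $\tau$} if the directions form a $\ka\de$-separated set within distance $10\de$ of $\tau$, and the centers of the tubes with any given direction $\theta$ lie in $B_{10R}$ and are $\ka$-separated for $\|\cdot\|_\theta$.

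\begin{theorem}[Bilinear refined decoupling]\label{refined-thm}
Let $\tau_1,\tau_2\subset[-1,1]^2$ be $\ka$-transverse squares, and let $F_j=\sum_{T\in\T_j}F_T$ be a sum of wave packets over $\tau_j$. Suppose that every point of a measurable set $X$ lies in at most $M_j$ tubes of $\T_j$, where $M_j\ge1$. Then
\[
\int_X|F_1F_2|^2\lesssim_{\e_0}R^{10\e_0}(M_1M_2)^{1/2}\prod_{j=1}^2\Big(\sum_{T\in\T_j}\|F_T\|_4^4\Big)^{1/2}.
\]
\end{theorem}

In \cite{DW}, the set $X$ is a union of $R^{1/2}$-balls, each meeting at most $M_j$ tubes, and $\e_0=\e^{1000}$. The constant above is then $O_\e(R^\e)$. Other conventions for the tails of wave packets are discussed in Remark \ref{tails}.

\subsubsection{A weighted inequality}
A function $w:\R^3\to(0,\infty)$ is {\bf $N$-adapted to $\theta$} if
\[
w(x+y)\le(1+\|y\|_\theta)^Nw(x)\qquad\text{for all }x,y.
\]
Positive constants have this property. So does $(1+\dist_\theta(x,Y))^{-N}$, where $Y$ is a nonempty set and the distance is measured in $\|\cdot\|_\theta$. The property is preserved by sums and positive multiples.

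\begin{theorem}[Weighted bilinear decoupling]\label{weighted-thm}
Let $\Theta_1,\Theta_2$ be nonempty $\ka$-transverse sets, each of them $\ka\de$-separated. For $\theta\in\Theta_1\cup\Theta_2$, let $F_\theta$ have Fourier support in $\bar\theta$, and let $w_\theta$ be $N$-adapted to $\theta$. Put $F_j=\sum_{\theta\in\Theta_j}F_\theta$ and $w_j=\sum_{\theta\in\Theta_j}w_\theta$. Then for every $\e>0$,
\[
\int_{\R^3}\frac{|F_1F_2|^2}{(w_1w_2)^{1/2}}\lesssim_{\e,N}R^\e\prod_{j=1}^2\Big(\sum_{\theta\in\Theta_j}\int_{\R^3}\frac{|F_\theta|^4}{w_\theta}\Big)^{1/2}.
\]
\end{theorem}

Constant weights give Theorem \ref{l2-thm}, and smoothed indicator functions of tubes give Theorem \ref{refined-thm}.

Here is the idea of the proof. In suitable coordinates, $\Phi$ is a multiple of $s^2-t^2$. Write $F_A=\sum_{\theta\in A}F_\theta$. The integral of $|F_AF_B|^2$ only sees frequency parallelograms whose sides are nearly orthogonal for this form. Suppose $A$ and $B$ lie at the two ends of a thin horizontal rectangle. The sides joining $A$ to $B$ are nearly horizontal, so the sides inside $A$ and inside $B$ are nearly vertical. Hence, in a Whitney decomposition of $|F_A|^2$ or $|F_B|^2$, only the vertically separated pairs and the smallest pairs contribute. A vertically separated pair lies at the two ends of a thin rectangle that is much shorter than the original one. The Cauchy--Schwarz inequality turns this into a recursion, which ends after $O(1/\e)$ steps.

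The picture of thin rectangles that turn and shrink is due to Demeter and Wu, who credit an earlier proof of the elliptic theorem (the reference FGWW in \cite{DW}). They exploit it through bilinear restriction, decoupling for the parabola, a broad-narrow dichotomy and rescaling. Their refined inequality needs a second iteration, with three scale parameters, a stopping time and pigeonholing. We need none of these, for two reasons. Discarding Whitney pairs is an exact identity, so there are no cases to consider. And the weights pass from one scale to the next by a pointwise inequality, so multiplicities never have to be made uniform.

Orthogonality arguments in $L^4$ go back to Fefferman and C\'ordoba, and the role of frequency rectangles is familiar from the periodic setting; see for instance \cite{HK}. Whitney decompositions were used for bilinear reductions in \cite{TVV,GLYZ}. Weighted forms of refined decoupling appear in \cite{CIW,CLPY,KW}, where they are deduced from the unweighted ones. A short proof of the different, $\ell^p$, form of decoupling for $\ZH$ was given by Oh \cite{Oh}.

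\subsection{Restriction estimates}

\begin{theorem}\label{restriction-thm}
Inequality \eqref{restriction} holds for $S=\ZH\cap[-1,1]^3$ and all $p>22/7$.
\end{theorem}

We keep the strategy of \cite{WW,DW} and its two outside ingredients, the incidence estimate of Wang and Wu and Tao's $\e$-removal lemma. Both are stated in Section \ref{restriction-sec}. The weights shorten this argument as well. The wave packets need not be sorted by amplitude, by their number in each direction, or by the density of their shadings.

\bigskip

\noindent{\bf Notation:} The ball of radius $R$ about the origin of $\R^3$ is $B_R$. The symbols $\#$ and $|\cdot|$ stand for cardinality and Lebesgue measure. An inequality $a\lesssim b$ means $a\le Cb$ with $C$ independent of the scales and the functions involved, and $a\sim b$ means $a\lesssim b\lesssim a$.

\section{The weighted bilinear inequality}

In this section we prove Theorem \ref{weighted-thm}. We may assume that its right-hand side is finite. Implicit constants may depend on $N$. The set $\Theta=\Theta_1\cup\Theta_2$ is $\ka\de$-separated. For nonempty $A,B\subset\Theta$, put $F_A=\sum_{\theta\in A}F_\theta$, $w_A=\sum_{\theta\in A}w_\theta$, and
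\[
I(A,B)=\int\frac{|F_AF_B|^2}{(w_Aw_B)^{1/2}},\qquad J(A)=\sum_{\theta\in A}\int\frac{|F_\theta|^4}{w_\theta}.
\]
We want to bound $I(\Theta_1,\Theta_2)$ by $J(\Theta_1)^{1/2}J(\Theta_2)^{1/2}$. For small sets, such a bound is immediate.

\begin{lemma}\label{trivial}
If $\#A,\#B\le m$, then $I(A,B)\le m^2J(A)^{1/2}J(B)^{1/2}$.
\end{lemma}

\begin{proof}
Two applications of Cauchy--Schwarz give
\[
|F_A|^4\le m^2\Big(\sum_{\theta\in A}|F_\theta|^2\Big)^2\le m^2w_A\sum_{\theta\in A}\frac{|F_\theta|^4}{w_\theta}.
\]
Thus $\int|F_A|^4/w_A\le m^2J(A)$, and likewise for $B$. Apply Cauchy--Schwarz once more.
\end{proof}

Fix $v\in\R^2$ with $\ka\le|v_1|,|v_2|\le2/\ka$. Define linear coordinates $s=s(\xi)$, $t=t(\xi)$ by
\[
\xi=s\,(v_1,v_2)+t\,(v_1,-v_2),\qquad\text{so that}\qquad\Phi(\xi)=v_1v_2(s^2-t^2).
\]
This change of coordinates distorts distances by a factor $O(1)$. All estimates below are uniform in $v$.

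\begin{definition}
Let $L>0$ and $0<\si\le1$. Two nonempty sets $A,B\subset\Theta$ form an {\bf $(L,\si)$-pair along $s$} if
\begin{enumerate}
\item on $A\cup B$, the coordinate $s$ varies by at most $L$ and $t$ varies by at most $\si L$;
\item $|s(a-b)|\ge L/4$ for all $a\in A$ and $b\in B$.
\end{enumerate}
Pairs along $t$ are defined by exchanging $s$ and $t$. Let $D(L,\si)\ge0$ be the least number such that
\[
I(A,B)\le D(L,\si)J(A)^{1/2}J(B)^{1/2}
\]
for all $(L',\si)$-pairs, of either kind, with $L'\le L$.
\end{definition}

Since $\Theta$ is $\ka\de$-separated, an $(L,\si)$-pair can exist only if $L\gtrsim\de$. In particular, for some $c=c(\ka)>0$,
\begin{equation}\label{base}
D(L,\si)=0\qquad\text{when }L<c\de.
\end{equation}
This is the base of the induction. The next lemma contains all the Fourier analysis that we need.

\begin{lemma}\label{orthogonality}
There is $C_0=C_0(\ka)\ge1$ with the following property. For each $(L,\si)$-pair $(A,B)$ along $s$, there is a function $W\sim(w_Aw_B)^{-1/2}$ such that, for $a,a'\in A$ and $b,b'\in B$,
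\begin{equation}\label{quadruple}
\int F_a\overline{F_{a'}}F_b\overline{F_{b'}}\,W=0
\end{equation}
unless both $h=a'-a$ and $h=b'-b$ satisfy
\begin{equation}\label{cone}
|s(h)|\le4\si|t(h)|+C_0\de.
\end{equation}
\end{lemma}

\begin{proof}
{\bf Step 1: The function $W$.} Fix $c\in A$ and consider the linear map
\[
\Gamma y=\big(\de(\bar y+y_3\nabla\Phi(c)),\ L\de y_3\big).
\]
Every $\theta\in A\cup B$ is within $O(L)$ of $c$, and $\de\lesssim L$. Therefore $\|y\|_\theta\lesssim|\Gamma y|$. It follows that $u=(w_Aw_B)^{-1/2}$ satisfies
\[
(1+|\Gamma y|)^{-N}u(x)\lesssim u(x-y)\lesssim(1+|\Gamma y|)^Nu(x).
\]
Fix a Schwartz function $\psi\ge0$ with integral $1$ and Fourier support in the unit ball, and set
\[
W(x)=\int u(x-y)\,\psi(\Gamma y)\,|\det\Gamma|\,dy.
\]
Then $W\sim u$, and $\widehat W$ is supported in
\[
\{(e,\gamma):|e|\le\de,\ |\gamma-e\cdot\nabla\Phi(c)|\le L\de\}.
\]
The integral in \eqref{quadruple} converges absolutely by H\"older's inequality, because $u\le(w_aw_{a'}w_bw_{b'})^{-1/4}$.

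\medskip

\noindent{\bf Step 2: Fourier supports.} Suppose the integral is not zero. Then the origin lies in the Fourier support of the integrand. So there are $\xi^1,\xi^2,\xi^3,\xi^4$ within $10\de$ of $a,a',b,b'$, respectively, such that $e=\xi^1-\xi^2+\xi^3-\xi^4$ is $O(\de)$ and
\[
\Phi(\xi^1)-\Phi(\xi^2)+\Phi(\xi^3)-\Phi(\xi^4)-e\cdot\nabla\Phi(c)=O(L\de).
\]
Since $\Phi(\xi-c)=\Phi(\xi)-\xi\cdot\nabla\Phi(c)+\Phi(c)$, the left-hand side equals
\[
\Phi(\xi^1-c)-\Phi(\xi^2-c)+\Phi(\xi^3-c)-\Phi(\xi^4-c).
\]
As $|\xi^i-c|\lesssim L$, moving the points $\xi^i$ by $O(\de)$ changes this expression by $O(L\de)$. We move them to $a$, $a+h$, $a+h+k$, $a+k$, where $h=a'-a$ and $k=b'-a$. The expression becomes
\[
2v_1v_2\big(s(h)s(k)-t(h)t(k)\big),
\]
which is therefore $O(L\de)$. Now $|s(k)|\ge L/4$ and $|t(k)|\le\si L$, and \eqref{cone} follows for $h=a'-a$. The same argument applies to $b'-b$.
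\end{proof}

We can now pass from one scale to the next.

\begin{proposition}\label{recursion}
If $L\le2$ and $\si\le1/16$, then
\[
D(L,\si)\lesssim(\log R)^2\big(\si^{-2}+D(4\si L,16\si)\big).
\]
\end{proposition}

\begin{proof}
Put $D'=\si^{-2}+D(4\si L,16\si)$. Since $D'$ is nondecreasing in $L$, and the roles of $s$ and $t$ are symmetric, it suffices to estimate $I(A,B)$ for an $(L,\si)$-pair along $s$.

\medskip

\noindent{\bf Step 1: Whitney decomposition.} Let $\ell_0=C_0\de/\si$. For $\ell\in\{\ell_0,2\ell_0,4\ell_0,\dots\}$, tile the plane by the $\ell$-cells
\[
\{16\si\ell i\le s<16\si\ell(i+1),\quad\ell j\le t<\ell(j+1)\},\qquad(i,j)\in\Z^2.
\]
The parent of an $\ell$-cell is the $2\ell$-cell containing it. Two $\ell$-cells are neighbors if each of their indices differs by at most $1$. Consider the ordered pairs $(\om,\om')$ of the following three types.
\begin{enumerate}
\item[(i)] Neighboring $\ell_0$-cells.
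\item[(ii)] Non-neighboring $\ell$-cells with neighboring parents, whose indices $j$ differ by at least $2$.
\item[(iii)] Non-neighboring $\ell$-cells with neighboring parents, whose indices $j$ differ by at most $1$.
\end{enumerate}
Any two points lie in neighboring cells at all large scales, and neighbors have neighboring parents. Hence the products $\om\times\om'$ partition $\R^2\times\R^2$, and
\[
|F_A|^2=\sum_{(\om,\om')}F_{A\cap\om}\overline{F_{A\cap\om'}}.
\]

For a pair of type (iii), the indices $i$ differ by at least $2$. So each $h\in\om'-\om$ has $|s(h)|\ge16\si\ell$ and $|t(h)|\le2\ell$. Thus
\[
|s(h)|-4\si|t(h)|\ge8\si\ell_0>C_0\de,
\]
and \eqref{cone} fails. Let $\cP_A$ be the list of the pairs $(A',A'')=(A\cap\om,A\cap\om')$ that come from types (i) and (ii) and have both entries nonempty. Put
\[
G_A=\sum_{(A',A'')\in\cP_A}F_{A'}\overline{F_{A''}},
\]
and define $G_B$ in the same way. By Lemma \ref{orthogonality}, the omitted terms contribute nothing:
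\begin{equation}\label{identity}
\int|F_A|^2|F_B|^2\,W=\int G_AG_B\,W.
\end{equation}

\medskip

\noindent{\bf Step 2: The remaining pairs.} We claim that each $(A',A'')\in\cP_A$ satisfies
\begin{equation}\label{smaller}
I(A',A'')\lesssim D'J(A')^{1/2}J(A'')^{1/2}.
\end{equation}
An $\ell_0$-cell has dimensions $\sim\de\times\de/\si$, so it contains $O(1/\si)$ points of $\Theta$. For type (i), the claim thus follows from Lemma \ref{trivial}.

The two cells in a pair of type (ii) lie in a $4\times4$ block of $\ell$-cells, and they are $\ell$-separated in $t$. So $(A',A'')$ is a $(4\ell,16\si)$-pair along $t$. Moreover $\ell\le\si L$, because $t$ varies by at most $\si L$ on $A$. The claim now follows from the definition of $D(4\si L,16\si)$.

This also shows that only $O(\log R)$ scales $\ell$ occur in $\cP_A$. At each scale, a point belongs to $O(1)$ pairs. Using $2\sqrt{xy}\le x+y$, we get
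\begin{equation}\label{overlap}
\sum_{\cP_A}(w_{A'}w_{A''})^{1/2}\lesssim(\log R)\,w_A,\qquad
\sum_{\cP_A}J(A')^{1/2}J(A'')^{1/2}\lesssim(\log R)\,J(A).
\end{equation}

\medskip

\noindent{\bf Step 3: Cauchy--Schwarz.} By the first bound in \eqref{overlap}, we have the pointwise inequality
\[
|G_A|^2\lesssim(\log R)\,w_A\sum_{\cP_A}\frac{|F_{A'}F_{A''}|^2}{(w_{A'}w_{A''})^{1/2}}.
\]
Divide by $w_A$ and integrate. Then \eqref{smaller} and the second bound in \eqref{overlap} give
\[
\int\frac{|G_A|^2}{w_A}\lesssim(\log R)\sum_{\cP_A}I(A',A'')\lesssim(\log R)^2D'J(A).
\]
The same holds for $B$. Finally, \eqref{identity} and $W\sim(w_Aw_B)^{-1/2}$ imply
\[
I(A,B)\lesssim\Big(\int\frac{|G_A|^2}{w_A}\Big)^{1/2}\Big(\int\frac{|G_B|^2}{w_B}\Big)^{1/2}\lesssim(\log R)^2D'J(A)^{1/2}J(B)^{1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{weighted-thm}]
By Lemma \ref{trivial}, we may assume that $R$ is large in terms of $\e$ and $\ka$. Let $\si=R^{-\e}$ and $m=\lceil1/\e\rceil$. Starting from $D(2,\si)$, apply Proposition \ref{recursion} $m$ times. The second parameter stays below $16^m\si\le1/16$. The first ends up being $O_\e(\si^m)=O_\e(R^{-1})$, which is less than $c\de$. By \eqref{base},
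\[
D(2,\si)\lesssim_\e(\log R)^{2m}\si^{-2}\lesssim_\e R^{3\e}.
\]

Split each $\Theta_j$ into at most $n=O(\si^{-2})$ pieces of diameter at most $c'\si$, where $c'=c'(\ka)$ is small. Given pieces $A\subset\Theta_1$ and $B\subset\Theta_2$, choose $a\in A$ and $b\in B$. Transversality allows us to take $v=b-a$. Then $s(b-a)=1$ and $t(b-a)=0$, while $s$ and $t$ vary by at most $\si/4$ on each piece. So $(A,B)$ is a $(2,\si)$-pair for this $v$. Since $|F_1|^2\le n\sum_A|F_A|^2$ and $w_1\ge w_A$, and similarly for $F_2$ and $w_2$,
\[
I(\Theta_1,\Theta_2)\le n^2\sum_{A,B}I(A,B)\lesssim_\e n^4R^{3\e}J(\Theta_1)^{1/2}J(\Theta_2)^{1/2}.
\]
The constant is $O_\e(R^{11\e})$, and $\e$ is arbitrary.
\end{proof}

\begin{remark}
The minus sign in $s^2-t^2$ was never used. For $\Phi(\xi)=|\xi|^2$, one takes the coordinates $\xi=sv+tv^\perp$. The same proof then applies to any two subsets of $[-1/\ka,1/\ka]^2$ at distance at least $\ka$.
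\end{remark}

\section{Bilinear \texorpdfstring{$\ell^2$}{l2} and refined decoupling}

Each of the two theorems follows from a choice of weights.

\begin{proof}[Proof of Theorem \ref{l2-thm}]
Discard the squares with $F_\theta=0$, and assume that the other norms $\|F_\theta\|_4$ are finite. Apply Theorem \ref{weighted-thm} with the constants $w_\theta=\|F_\theta\|_4^2$. Both $w_j$ and $\sum_{\theta\in\Theta_j}\int|F_\theta|^4/w_\theta$ are equal to $\sum_{\theta\in\Theta_j}\|F_\theta\|_4^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{refined-thm}]
For bounded $R$ there are $O(1)$ tubes, and H\"older's inequality suffices. For large $R$, the two sets of directions are $\ka/2$-transverse. Let $\T_\theta$ consist of the tubes with direction $\theta$, and put
\[
F_\theta=\sum_{T\in\T_\theta}F_T,\qquad Y_\theta=\bigcup_{T\in\T_\theta}\tfrac12T,\qquad
w_\theta(x)=R^{-1}+(1+\dist_\theta(x,Y_\theta))^{-1/\e_0}.
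\]
We always have $w_\theta\le2$. If $x$ lies in no tube of $\T_\theta$, then $\dist_\theta(x,Y_\theta)\ge R^{\e_0}/2$, so $w_\theta(x)\lesssim_{\e_0}R^{-1}$. As there are $O(R)$ directions, $w_j\lesssim_{\e_0}M_j$ on $X$.

The family $\T_\theta$ has $O(R)$ members, and each point lies in $O(R^{3\e_0})$ of them. By H\"older's inequality,
\[
|F_\theta|^4\lesssim R^{9\e_0}\sum_{T\in\T_\theta}|F_T|^4\Id_{\frac12T}+R^3\sum_{T\in\T_\theta}|F_T|^4\Id_{\R^3\setminus\frac12T}.
\]
Since $w_\theta\ge1$ on $Y_\theta$ and $w_\theta\ge R^{-1}$ everywhere,
\begin{equation}\label{with-tails}
\int\frac{|F_\theta|^4}{w_\theta}\lesssim\sum_{T\in\T_\theta}\Big(R^{9\e_0}\|F_T\|_4^4+R^4\|F_T\|_{L^4(\R^3\setminus\frac12T)}^4\Big).
\end{equation}
By \eqref{concentration}, the first term dominates. Now apply Theorem \ref{weighted-thm} with $\e=\e_0$ and $N=1/\e_0$.
\end{proof}

\begin{remark}\label{tails}
Inequality \eqref{with-tails} does not use \eqref{concentration}. Suppose the tails are only known to be negligible relative to the whole function, as in some constructions of wave packets. The proof then gives the same estimate, with the negligible additive error displayed in \eqref{with-tails}.
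\end{remark}

\section{Restriction estimates}\label{restriction-sec}

In this section $p=22/7$, the letter $f$ denotes a compactly supported function on $\R^2$, and $f_\om=f\Id_\om$. Let
\[
Ef(x)=\int_{\R^2}e^{2\pi i(\bar x\cdot\xi+x_3\Phi(\xi))}f(\xi)\,d\xi.
\]
We will prove the following local estimate.

\begin{theorem}\label{local-thm}
If $f$ is supported in $[-1,1]^2$, then $\|Ef\|_{L^p(B_R)}\lesssim_\e R^\e\|f\|_p$ for every $\e>0$.
\end{theorem}

Tao's $\e$-removal lemma \cite[Theorem 1.2]{Tao}, in the form given in \cite[Appendix]{Kim}, says the following. For a compact smooth surface of nonvanishing Gaussian curvature, a local estimate of this kind at an exponent $p\ge2$, valid for all $\e$, implies $\|Ef\|_{L^q(\R^3)}\lesssim_q\|f\|_p$ for every $q>p$. On $[-1,1]^2$ we have $\|f\|_p\lesssim\|f\|_q$, and surface measure is comparable to $d\xi$. So Theorem \ref{local-thm} implies Theorem \ref{restriction-thm}.

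Translating $Ef$ amounts to multiplying $f$ by a unimodular function. Hence all our estimates on $B_R$ also hold on its translates. Plancherel's theorem gives, for each interval $I$,
\begin{equation}\label{plancherel}
\int_{\R^2\times I}|Ef|^2=|I|\,\|f\|_2^2.
\end{equation}

\subsection{Wave packets and incidences}
Fix $0<\e<1/100$. Implicit constants may now depend on $\e$. We use tubes with $\e_0=\e$, and put
\[
N=100/\e,\qquad\chi_T(x)=(1+\|x-x_T\|_\theta)^{-N},
\]
where $\theta$ is the direction of $T$. The function $\chi_T$ is $N$-adapted to $\theta$, has integral $O(R^2)$, and is at most $R^{-100}$ outside $T$. Fix a Schwartz function $\eta$ on $\R$ with Fourier support in $[-1,1]$ and $|\eta|\ge1$ on $[-1,1]$.

For $\theta\in\de\Z^2$, let $\T_\theta$ be the family of tubes with direction $\theta$ and center $(z,0)$, where $z\in(2\de)^{-1}\Z^2$. We recall the standard wave packet decomposition.

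\begin{lemma}\label{wp}
Let $f\in L^2$ be supported in $[-1/\ka,1/\ka]^2$. There are a decomposition $f=\sum_\theta\sum_{T\in\T_\theta}f_T$ and numbers $m_T\ge0$ with the following properties.
\begin{enumerate}
\item If $T\in\T_\theta$, then $f_T$ is supported in $\theta+[-\de,\de]^2$. The sum $\sum_{T\in\T_\theta}m_T$ is at most the integral of $|f|^2$ over this square.
\item For every family $\T'$ of tubes, $\|\sum_{T\in\T'}f_T\|_2^2\lesssim\sum_{T\in\T'}m_T$.
\item If $T\in\T_\theta$, then $F_T=\eta(x_3/R)Ef_T$ has Fourier support in $\bar\theta$. For every $\T'\subset\T_\theta$,
\[
\Big|\sum_{T\in\T'}F_T\Big|^2\lesssim\de^2\sum_{T\in\T'}m_T\chi_T.
\]
\item If $x\in B_R$ lies in no tube of $\T'$, then $|\sum_{T\in\T'}Ef_T(x)|\lesssim R^{-50}\|f\|_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a real $\varphi\in C_c^\infty((-1,1)^2)$ with $\sum_{n\in\Z^2}\varphi(\xi-n)^2=1$, and let $\varphi_\theta(\xi)=\varphi((\xi-\theta)/\de)$. On $\theta+[-\de,\de]^2$, expand $f\varphi_\theta$ in the Fourier series $\sum_za_{\theta,z}e^{-2\pi iz\cdot\xi}$. For the tube with direction $\theta$ and center $(z,0)$, set
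\[
f_T=a_{\theta,z}e^{-2\pi iz\cdot\xi}\varphi_\theta,\qquad m_T=\de^2|a_{\theta,z}|^2.
\]
Items (1) and (2) follow from Parseval's identity and the bounded overlap of the squares. The Fourier support of $F_T$ is clear. Substituting $\xi=\theta+\de\zeta$, integrating by parts in $\zeta$ and using the decay of $\eta$, we find $|F_T|\lesssim\de m_T^{1/2}\chi_T$. Since $\sum_{T\in\T_\theta}\chi_T\lesssim1$, Cauchy--Schwarz gives (3). Item (4) follows by summing (3) over the $O(R)$ relevant directions.
\end{proof}

Our geometric input is the two-ends hairbrush estimate of Wang and Wu \cite[Lemma 3.1]{WW}, stated here with a slightly larger loss in $\e_1$. Its consequence \cite[Proposition 3.2]{WW} is the incidence estimate used in \cite{DW}.

\begin{theorem}[Wang--Wu]\label{hairbrush}
Let $0<\e_2<\e_1<1$ and $0<\Delta<1$. Consider lines $l$ in $\R^3$ with $\Delta$-separated directions. For each $l$, let $Y(l)\subset B_1$ be a union of $\Delta$-balls in the $\Delta$-neighborhood of $l$. Assume that $|Y(l)|\ge\lambda\Delta^2$, and that $|Y(l)\cap Z|\le C\Delta^{\e_2}|Y(l)|$ for every segment $Z$ of this neighborhood of length $\Delta^{\e_1}$. Then
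\[
\Big|\bigcup_lY(l)\Big|\gtrsim_{\e_1,\e_2,C}\Delta^{2\e_1}\lambda^{3/4}\Delta^{1/2}\sum_l|Y(l)|.
\]
\end{theorem}

We will use it through a maximal function. Let $R$ be large. Choose dyadic numbers $r\sim R^{1/2+\e}$ and $\rho\sim R^{1-\e}$, and put $H=\lceil R^{\e^2}\rceil$. Let $\cB$ consist of the dyadic $\rho$-cubes that meet $B_R$, so $H\le\#\cB\lesssim R^{3\e}$.

Let $\cQ$ be a family of dyadic $r$-cubes that meet $B_R$. For a tube $T$ and $B\in\cB$, let $n(T,B)$ count the cubes of $\cQ$ that lie in $B$ and meet $T$. Let $\cB(T)\subset\cB$ consist of $H$ cubes with the largest values of $n(T,B)$, ties being broken arbitrarily. Put
\[
n_T=\min_{B\in\cB(T)}n(T,B),\qquad n_\theta=\max_{T\in\T_\theta}n_T.
\]
By construction,
\begin{equation}\label{unpopular}
n(T,B)\le n_T\qquad\text{when }B\notin\cB(T).
\end{equation}

\begin{lemma}\label{incidence}
Let $\theta$ range over $\de\Z^2\cap[-2/\ka,2/\ka]^2$. For every $n>0$,
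\[
\sum_{\theta:\,n_\theta>n}n_\theta\lesssim R^{5/8+5\e}n^{-3/4}\,\#\cQ.
\]
\end{lemma}

\begin{proof}
For each $\theta$ in the sum, pick $T\in\T_\theta$ with $n_T=n_\theta$. In each $B\in\cB(T)$, select exactly $n_\theta$ cubes of $\cQ$ that meet $T$. Replace each selected cube by an $r$-ball that is centered on the axis of $T$ and lies within $O(r)$ of the cube. For a given $T$, these balls have bounded overlap.

Shrink space by the factor $10R$, and let $\Delta=r/(10R)$. The axis $l$ of $T$ acquires a shading $Y(l)$ of measure $\sim Hn_\theta\Delta^3$. The union of all these shadings has measure $O(\Delta^3\#\cQ)$. Since $\Delta^{3\e}\lesssim\rho/R$, a segment of length $\Delta^{3\e}$ meets balls from only $O(1)$ cubes $B$. So it contains at most an $O(1/H)$ fraction of $Y(l)$, and $1/H\lesssim\Delta^{\e^2}$.

The map $\theta\mapsto\nabla\Phi(\theta)$ is an isometry. Hence the lines split into $O(R^{2\e})$ families with $\Delta$-separated directions. Apply Theorem \ref{hairbrush} to each family, with $\e_1=3\e$, $\e_2=\e^2$ and $\lambda\sim n\Delta$. This gives
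\[
\sum_{\theta:\,n_\theta>n}n_\theta\lesssim R^{2\e}\Delta^{-6\e-5/4}n^{-3/4}\,\#\cQ,
\]
and $\Delta\gtrsim R^{-1/2}$.
\end{proof}

\subsection{A broad-narrow inequality}
The next lemma is a version of the Bourgain--Guth dichotomy \cite{BG}. As in \cite{CL,DW}, strips count as narrow. Cut $[-1,1]^2$ into $K^2$ equal squares $\tau$, arranged in $K$ rows and $K$ columns. Let $\cS$ be the family of all these squares, rows and columns.

\begin{lemma}\label{broad-narrow}
If $K>3k$ and $f$ is supported in $[-1,1]^2$, then
\[
|Ef|\le15k^2\max_{\om\in\cS}|Ef_\om|+K^2\max_{\tau_1,\dots,\tau_k}\ \min_i|Ef_{\tau_i}|.
\]
The last maximum runs over $k$-tuples of pairwise $1/K$-transverse squares.
\end{lemma}

\begin{proof}
Fix $x$. Choose $\tau_1$ with $|Ef_{\tau_1}(x)|$ maximal. Delete its row, its column, and the rows and columns adjacent to these. Choose $\tau_2$ in the same way among the remaining squares, and continue until $\tau_k$ has been chosen. This is possible because $K>3k$. The chosen squares are pairwise $1/K$-transverse.

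The squares that were available when $\tau_k$ was chosen contribute at most
\[
K^2|Ef_{\tau_k}(x)|=K^2\min_i|Ef_{\tau_i}(x)|.
\]
The others form a union of at most $3k$ rows and $3k$ columns. By inclusion-exclusion, its indicator function is a signed sum of at most $6k+9k^2$ indicator functions of members of $\cS$.
\end{proof}

\subsection{The broad estimate}
Call $(f_1,\dots,f_k)$ {\bf $\ka$-admissible at scale $R$} if the supports lie in $[-1/\ka,1/\ka]^2$ and are pairwise $\ka$-transverse, and if
\[
\int_\om|f_i|^2\le\ka^{-1}|\om|
\]
for every $i$ and every square $\om$ of side $R^{-1/2}$. This implies $\|f_i\|_2\lesssim1$, and hence $|Ef_i|\lesssim1$. Let $P(k,\beta)$ be the assertion that for all $\ka$ and $R$, every such tuple satisfies
\begin{equation}\label{broad}
\int_{B_R}\min_i|Ef_i|^p\lesssim_{\ka,k,\beta}R^\beta\sum_i\|f_i\|_2^2.
\end{equation}

\begin{proposition}\label{broad-prop}
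There is $k=k(\e)$ for which $P(k,13\e)$ holds.
\end{proposition}

The number $k$ plays the role of the auxiliary parameter in Guth's broad norms \cite{Guth}. The idea of exempting a few cubes for each tube goes back to Wolff \cite{Wolff}.

\begin{proof}
By \eqref{plancherel}, $P(1,1)$ holds. It is therefore enough to show that
\begin{equation}\label{step}
P(k,\beta)\implies P(k+1,\beta-\e^2)\qquad\text{whenever }\beta\ge13\e.
\end{equation}
Assume $P(k,\beta)$. Let $(f_1,\dots,f_{k+1})$ be $\ka$-admissible at scale $R$, and let $\mu=\sum_i\|f_i\|_2^2$. We may assume that $R$ is large.

\medskip

\noindent{\bf Step 1: Level sets.} By \eqref{plancherel}, the region where $\min_i|Ef_i|\le6/R$ contributes $O(R^{3-p}\mu)=O(\mu)$ to \eqref{broad}. It remains to bound $\alpha^p|U_\alpha|$ for $O(\log R)$ dyadic numbers $R^{-1}\le\alpha\lesssim1$, where
\[
U_\alpha=\{x\in B_R:\min_i|Ef_i(x)|>3\alpha\}.
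\]
If $U_\alpha$ is nonempty, then $\mu\gtrsim R^{-2}$. So the dyadic $r$-cubes $Q$ with $|U_\alpha\cap Q|\le R^{-4}$ contribute $O(R^{3/2-4})=O(\mu)$. The other cubes fall into $O(\log R)$ classes, according to the dyadic size $\nu$ of $|U_\alpha\cap Q|$. Fix a class $\cQ$, and let $U$ be the part of $U_\alpha$ that it covers. Thus $|U|\sim\nu\,\#\cQ$. We will prove that
\begin{equation}\label{goal}
\alpha^p|U|\lesssim(H\rho^\beta+R^{12\e})\mu.
\end{equation}
When $\beta\ge13\e$, the factor in parentheses is $O(R^{\beta-12\e^2})$. This absorbs the logarithms and gives \eqref{step}.

\medskip

\noindent{\bf Step 2: Three kinds of tubes.} Decompose each $f_i$ by Lemma \ref{wp}, and discard the tubes with $m_T=0$. For distinct $i$, the sets of directions are $\ka/2$-transverse, and so are the supports of any partial sums. We also have
\begin{equation}\label{mass}
\sum_{T\in\T_\theta}m_T\lesssim\de^2,\qquad\sum_Tm_T\lesssim\mu.
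\end{equation}
Define $\cB(T)$, $n_T$ and $n_\theta$ using $\cQ$, and set the threshold
\[
n=R^{-1/2}\alpha^{2-p}=R^{-1/2}\alpha^{-8/7}.
\]
For each $B\in\cB$, write $f_i=f_{i,B}+g_{i,B}+h_{i,B}$. The three terms collect the wave packets of $f_i$ for which, respectively,
\[
B\in\cB(T);\qquad B\notin\cB(T)\text{ and }n_T\le n;\qquad B\notin\cB(T)\text{ and }n_T>n.
\]
At each $x\in U\cap B$, one of the following holds.
\begin{enumerate}
\item[(a)] $|Ef_{i,B}(x)|>\alpha$ for at least $k$ values of $i$.
\item[(b)] $|Eg_{i,B}(x)|>\alpha$ for at least one value of $i$.
\item[(c)] $|Eh_{i,B}(x)|>\alpha$ for at least two values of $i$.
\end{enumerate}
One of these alternatives holds on at least a third of $U$. We treat them in turn.

\medskip

\noindent{\bf Step 3: Alternative (a).} A square $\om$ of side $\rho^{-1/2}\ge\de$ meets the supports of wave packets from $O(|\om|\de^{-2})$ directions. By \eqref{mass} and Lemma \ref{wp}(2), we get $\int_\om|f_{i,B}|^2\lesssim|\om|$. So any $k$ of the functions $f_{i,B}$ are $\ka'$-admissible at scale $\rho$, for some $\ka'\gtrsim1$. Apply $P(k,\beta)$ on each $B$. Since $\#\cB(T)=H$,
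\[
\alpha^p|U|\lesssim\rho^\beta\sum_B\sum_i\|f_{i,B}\|_2^2\lesssim H\rho^\beta\mu.
\]

\medskip

\noindent{\bf Step 4: Alternative (b).} For $Q\in\cQ$ with $Q\subset B$, let $g_{i,Q}$ be the part of $g_{i,B}$ that comes from tubes meeting $Q$. By Lemma \ref{wp}(4), $Eg_{i,Q}$ differs from $Eg_{i,B}$ by less than $\alpha/2$ on $Q\cap B_R$. By \eqref{unpopular}, a tube that occurs in $g_{i,B}$ meets at most $n$ such cubes $Q$. Using \eqref{plancherel} and Lemma \ref{wp}(2), we find
\[
\alpha^2|U|\lesssim\sum_{Q,i}\int_Q|Eg_{i,Q}|^2\le r\sum_{Q,i}\|g_{i,Q}\|_2^2\lesssim rn\,(\#\cB)\,\mu\lesssim R^{4\e}\alpha^{2-p}\mu.
\]

\medskip

\noindent{\bf Step 5: Alternative (c).} There are $B\in\cB$, indices $i\ne j$, and a set $V\subset U\cap B$ with $|V|\gtrsim R^{-3\e}|U|$, on which $|Eh_{i,B}|$ and $|Eh_{j,B}|$ both exceed $\alpha$. Let $\T'$ consist of the tubes that occur in these two functions. For each of their directions $\theta$, put
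\[
F_\theta=\sum_{T\in\T'\cap\T_\theta}F_T,\qquad w_\theta=\de^2\sum_{T\in\T'\cap\T_\theta}m_T\chi_T,
\]
and let $w=\sum_\theta w_\theta$. By Lemma \ref{wp}(3), $|F_\theta|^4/w_\theta\lesssim w_\theta$. Also $\int w\lesssim R\mu$. Theorem \ref{weighted-thm} therefore gives
\begin{equation}\label{first}
\alpha^4\int_V\frac1w\lesssim R^{1+\e}\mu.
\end{equation}

For $T\in\T'\cap\T_\theta$, we have $n_\theta>n$, and \eqref{unpopular} shows that $|V\cap T|\lesssim\nu n_\theta$. Hence, by \eqref{mass} and Lemma \ref{incidence},
\begin{align*}
\int_Vw&\le\de^2\sum_{T\in\T'}m_T\big(|V\cap T|+R^{-100}|V|\big)\\
&\lesssim\de^4\nu\sum_{\theta:\,n_\theta>n}n_\theta+R^{-100}|U|
\lesssim\big(R^{-11/8+5\e}n^{-3/4}+R^{-100}\big)|U|.
\end{align*}
Our choice of $n$ makes $R^{-11/8}n^{-3/4}=R^{-1}\alpha^{6/7}$, which is at least $R^{-2}$. Thus
\begin{equation}\label{second}
\int_Vw\lesssim R^{-1+5\e}\alpha^{6/7}|U|.
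\end{equation}
Multiply \eqref{first} by \eqref{second}, and use $|V|^2\le\int_Vw\int_Vw^{-1}$. The result is
\[
\alpha^4|V|^2\lesssim R^{6\e}\alpha^{6/7}|U|\,\mu.
\]
Since $|V|\gtrsim R^{-3\e}|U|$ and $4-\frac67=p$, we obtain $\alpha^p|U|\lesssim R^{12\e}\mu$. This completes the proof of \eqref{goal}.
\end{proof}

\subsection{Proof of Theorem \ref{local-thm}}

Fix $R$. Let $\Lambda<\infty$ be the least constant such that
\[
\int_{B_R}|Ef|^p\le\Lambda|\Omega|\qquad\text{whenever }\Omega\subset[-1,1]^2\text{ and }|f|\le\Id_\Omega.
\]
Take such an $f$, and write $\om\in\cS$ as $c+[-a,a]\times[-b,b]$. Note that $ab\le1/K$. If $g(\zeta)=f_\om(c_1+a\zeta_1,c_2+b\zeta_2)$, then
\[
|Ef_\om(x)|=ab\,\big|Eg\big(a(x_1+c_2x_3),\,b(x_2+c_1x_3),\,abx_3\big)\big|.
\]
The linear map on the right has determinant $(ab)^2$. It sends $B_R$ into $B_{3R}$, which is covered by $O(1)$ translates of $B_R$. Also, $|g|$ is bounded by the indicator function of a subset of $[-1,1]^2$ of measure $|\Omega\cap\om|/(ab)$. Hence, with an absolute constant $C$,
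\[
\int_{B_R}|Ef_\om|^p\le C(ab)^{p-3}\Lambda|\Omega\cap\om|\le CK^{3-p}\Lambda|\Omega\cap\om|.
\]

Now apply Lemma \ref{broad-narrow} with the number $k$ from Proposition \ref{broad-prop}. Almost every point lies in at most three members of $\cS$, and each tuple $(f_{\tau_1},\dots,f_{\tau_k})$ is $1/K$-admissible at scale $R$. Bounding the maxima of the $p$-th powers by sums, we get
\[
\Lambda\le C'k^{2p}K^{3-p}\Lambda+C_{K,\e}R^{13\e},
\]
where $C'$ is absolute. Since $p>3$, we can choose $K=K(\e)$ so that $C'k^{2p}K^{3-p}\le1/2$. Thus $\Lambda\lesssim R^{13\e}$.

Finally, let $f$ be supported in $[-1,1]^2$ with $\|f\|_p=1$. The part of $f$ where $|f|>R$ has $L^1$ norm at most $R^{1-p}$, so it contributes $O(1)$ to $\|Ef\|_{L^p(B_R)}$. The rest splits into the part where $|f|\le1$ and $O(\log R)$ parts on which $|f|$ is constant up to a factor of $2$. Each of these contributes $O(\Lambda^{1/p})$. Therefore
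\[
\|Ef\|_{L^p(B_R)}\lesssim(\log R)R^{13\e/p},
\]
and $\e$ can be taken arbitrarily small. \qed

\begin{thebibliography}{GIOW20}

\bibitem[BD15]{BD} J.~Bourgain and C.~Demeter, \emph{The proof of the $l^2$ decoupling conjecture}, Ann. of Math. 182 (2015), 351--389.

\bibitem[BD17]{BDh} J.~Bourgain and C.~Demeter, \emph{Decouplings for curves and hypersurfaces with nonzero Gaussian curvature}, J. Anal. Math. 133 (2017), 279--311.

\bibitem[BG11]{BG} J.~Bourgain and L.~Guth, \emph{Bounds on oscillatory integral operators based on multilinear estimates}, Geom. Funct. Anal. 21 (2011), 1239--1295.

\bibitem[CIW24]{CIW} A.~Carbery, M.~Iliopoulou and H.~Wang, \emph{Some sharp inequalities of Mizohata--Takeuchi-type}, Rev. Mat. Iberoam. 40 (2024).

\bibitem[CLPY25]{CLPY} A.~Carbery, Z.~K.~Li, Y.~Pang and P.-L.~Yung, \emph{A weighted formulation of refined decoupling and inequalities of Mizohata--Takeuchi-type for the moment curve}, arXiv:2510.04345.

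\bibitem[CL17]{CL} C.-H.~Cho and J.~Lee, \emph{Improved restriction estimate for hyperbolic surfaces in $\R^3$}, J. Funct. Anal. 273 (2017), 917--945.

\bibitem[DW25]{DW} C.~Demeter and S.~Wu, \emph{Restriction and decoupling estimates for the hyperbolic paraboloid in $\R^3$}, arXiv:2505.09037.

\bibitem[GLYZ19]{GLYZ} S.~Guo, Z.~K.~Li, P.-L.~Yung and P.~Zorin-Kranich, \emph{A short proof of $\ell^2$ decoupling for the moment curve}, arXiv:1912.09798.

\bibitem[GLX26]{GLX} S.~Guo, D.~Liu and Y.~Xi, \emph{Restriction estimates for surfaces with negative curvature in $\R^3$}, arXiv:2606.16766.

\bibitem[Gut18]{Guth} L.~Guth, \emph{Restriction estimates using polynomial partitioning II}, Acta Math. 221 (2018), 81--142.

\bibitem[GIOW20]{GIOW} L.~Guth, A.~Iosevich, Y.~Ou and H.~Wang, \emph{On Falconer's distance set problem in the plane}, Invent. Math. 219 (2020), 779--830.

\bibitem[GMO26]{GMO} L.~Guth, D.~Maldague and C.~Oh, \emph{$\ell^2$ decoupling theorem for surfaces in $\R^3$}, Anal. PDE 19 (2026), 167--202.

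\bibitem[HK24]{HK} S.~Herr and B.~Kwak, \emph{Strichartz estimates and global well-posedness of the cubic NLS on $\T^2$}, Forum Math. Pi 12 (2024).

\bibitem[Kim17]{Kim} J.~Kim, \emph{Some remarks on Fourier restriction estimates}, arXiv:1702.01231.

\bibitem[KW26]{KW} J.~Kim and L.~Wang, \emph{A Mizohata--Takeuchi-type estimate for the hyperbolic paraboloid}, arXiv:2610.07909.

\bibitem[Oh25]{Oh} C.~Oh, \emph{On decoupling and restriction estimates}, arXiv:2503.14276.

\bibitem[Ope26]{OAI} OpenAI, \emph{Diagonal Fourier extension for positively curved surfaces in three dimensions}, preprint (2026), github.com/openai/math.

\bibitem[Tao99]{Tao} T.~Tao, \emph{The Bochner--Riesz conjecture implies the restriction conjecture}, Duke Math. J. 96 (1999), 363--375.

\bibitem[TVV98]{TVV} T.~Tao, A.~Vargas and L.~Vega, \emph{A bilinear approach to the restriction and Kakeya conjectures}, J. Amer. Math. Soc. 11 (1998), 967--1000.

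\bibitem[WW24]{WW} H.~Wang and S.~Wu, \emph{Restriction estimates using decoupling theorems and two-ends Furstenberg inequalities}, arXiv:2411.08871.

\bibitem[Wol01]{Wolff} T.~Wolff, \emph{A sharp bilinear cone restriction estimate}, Ann. of Math. 153 (2001), 661--698.

\end{thebibliography}

\end{document}
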